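\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\gt}[1]{\xrightarrow{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof that BPA bisimilarity is in 2-ExpTime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bisimilarity, context-free processes, norm, cancellation}

\begin{abstract}
Burkart, Caucal, Steffen (1995) claimed, and Jan\v{c}ar (2013) proved
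explicitly, that bisimilarity on Basic Process Algebra (BPA) can be
decided in double exponential time. We give a much shorter
self-contained proof. The rank of a process is the least size of a
process bisimilar to it. We show that above an exponential threshold
the rank is additive, like the norm. Suffixes of large rank can
therefore be cancelled, and the classical argument for normed
processes carries over to the general case. No analysis of
equivalence levels is needed, and the algorithm is a plain fixpoint
computation.
\end{abstract}

\maketitle

\section{Introduction}

Context-free grammars have an undecidable language equivalence
problem, but the processes they generate, which form Basic Process
Algebra (BPA), can be compared effectively with respect to
bisimilarity. Baeten, Bergstra, Klop~\cite{BBK} proved this for normed
systems, in which every nonterminal can be erased; Caucal~\cite{Cau}
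then found a simpler proof, and Hirshfeld, Jerrum, Moller~\cite{HJM} a
polynomial algorithm. For arbitrary systems, Christensen, H\"uttel,
Stirling~\cite{CHS} derived decidability from the existence of a
\emph{basis}, a finite set of pairs generating bisimilarity as a
congruence. Burkart, Caucal, Steffen~\cite{BCS} constructed a basis
effectively and claimed a double exponential time bound.
Jan\v{c}ar~\cite{Jan} gave an explicit proof of this bound, the
simplest one known to us. The best lower bound is Kiefer's
\textsc{ExpTime}-hardness~\cite{Kie}; see~\cite{PSV} for a recent
overview.

The general case is harder than the normed one because right
cancellation fails. With the rules $A\gt{a}\eps$ and $U\gt{a}U$ we
have $AU\sim AAU$, although $A\not\sim AA$. The main task is to show
that a suffix which cannot be cancelled is bisimilar to a process of
exponential size. In~\cite{Jan} this is Lemma~3.11. Its proof builds a
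sequence of triples of strings by a nested case analysis, follows
their norms and equivalence levels, and bounds the number of critical
steps by counting pairs of nonterminals.

Here we replace that argument with one observation. Let $\rank(\alpha)$
be the least size of a process bisimilar to $\alpha$. If
$\rank(\alpha)$ exceeds an exponential threshold, then
\[
\rank(\sigma\alpha)=\|\sigma\|+\rank(\alpha)
\]
for every normed string $\sigma$, where $\|\sigma\|$ is its norm.
Since the rank is invariant under bisimilarity, it can take over the
role which the norm plays in the normed case. Cancellation then
follows by exhibiting a bisimulation, and a basis by an induction with
two cases. We also need neither the canonical presentations of
infinite strings nor the Prover-Refuter game and the alternating
machine of~\cite{Jan}.

We have not found the additivity of the rank in the literature; the
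other ingredients are known. From~\cite{Jan} we take the use of
ultimately periodic strings, a variant of the size measure, and the
observation that $\sigma\theta\sim\tau\theta$ with
$\|\sigma\|\neq\|\tau\|$ makes $\theta$ periodic up to bisimilarity.
Bisimulations up to congruence, and the splitting of pairs in the
normed case, go back to~\cite{Cau}. Computing a basis by deleting
pairs is the method of~\cite{BCS,HJM}, also suggested
in~\cite[Section~5]{Jan}. A different semantically defined substitute
for the norm has been used for branching bisimilarity of normed
BPA~\cite{Fu,CJ}.

Section~\ref{sec:prelim} defines the problem and states the theorem,
Section~\ref{sec:proof} proves it, and Section~\ref{sec:remarks}
contains a few remarks.

\section{Preliminaries}\label{sec:prelim}

A \emph{string} is a finite or infinite sequence of symbols. We write
$\eps$ for the empty string and $|\sigma|$ for the length of $\sigma$.
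For a finite $\delta$ we put $\delta^\omega=\delta\delta\delta\cdots$,
with $\eps^\omega=\eps$. As a number, $\omega$ is greater than all
integers, and $\omega\pm k=\omega+\omega=\omega$.

\subsubsection*{BPA processes}
A \emph{BPA system} $\calG=(\calN,\calA,\calR)$ consists of finite
nonempty sets of \emph{nonterminals}, \emph{actions}, and \emph{rules}
$A\gt{a}\eta$, where $A\in\calN$, $a\in\calA$, $\eta\in\calN^*$. As
in~\cite{Jan}, every nonterminal is assumed to have at least one rule.
A rule $A\gt{a}\eta$ induces the \emph{transition}
$A\beta\gt{a}\eta\beta$ for every string $\beta$ over $\calN$. We
write $\alpha\gt{w}\beta$ for a path labelled by $w\in\calA^*$. Thus
$\eps$ is the only string without transitions. Infinite strings are
just an auxiliary device; they are not reachable from finite ones.

\subsubsection*{Bisimilarity problem for BPA}
A relation $\calB$ on strings \emph{covers} a pair $(\alpha,\beta)$ if
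each transition $\alpha\gt{a}\alpha'$ is matched by some
$\beta\gt{a}\beta'$ with $(\alpha',\beta')\in\calB$, and each
$\beta\gt{a}\beta'$ is matched by some $\alpha\gt{a}\alpha'$ with
$(\alpha',\beta')\in\calB$. A \emph{bisimulation} is a relation that
covers all its own pairs, and \emph{bisimilarity} $\sim$ is the largest
bisimulation. The problem \textsc{BPA-Bisim} has instances
$(\calG,X,Y)$ with $X,Y\in\calN$, and the question is whether
$X\sim Y$.

\begin{thm}\label{thm:main}
\textsc{BPA-Bisim} is in \textsc{2-ExpTime}: for some polynomial $p$,
instances of length $n$ can be decided in time $O(2^{2^{p(n)}})$.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We fix a system $\calG=(\calN,\calA,\calR)$.
Subsection~\ref{sub:notions} collects routine facts and introduces the
rank. Subsection~\ref{sub:alg} gives the algorithm, with its running
time and soundness. Subsection~\ref{sub:compl} derives completeness
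from the additivity of the rank, which is proved in
Subsection~\ref{sub:add}.

\subsection{Norm, size, and rank}\label{sub:notions}

The \emph{norm} $\|\alpha\|$ is the length of a shortest path from
$\alpha$ to $\eps$. If there is no such path, then $\|\alpha\|=\omega$
and $\alpha$ is \emph{unnormed}; otherwise $\alpha$ is \emph{normed},
and in particular finite. Clearly $|\alpha|\le\|\alpha\|$, norms add
up under concatenation, a transition lowers the norm by at most one,
and bisimilar strings have equal norms.

Let $r$ be the maximal length of the right-hand side of a rule. All
our bounds are expressed in terms of
\[
m=\max\bigl(\{2,r\}\cup\{\,\|A\| : A\in\calN \text{ is normed}\,\}\bigr).
\]
A normed nonterminal $A$ has a rule $A\gt{a}\eta$ with
$\|A\|=1+\|\eta\|$, and the nonterminals in $\eta$ have smaller norms
than $A$. So if the normed nonterminals are sorted by norm, the $j$-th
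one has norm at most $(r+1)^j$. Hence $m$ is at most exponential in
the size of $\calG$. For the same reason, all norms are obtained in
$|\calN|$ rounds of evaluating the equations
$\|A\|=1+\min\{\|\eta\| : A\gt{a}\eta\text{ is a rule}\}$, starting
from the value $\omega$.

\medskip\noindent\emph{Convention.}
Whatever follows an unnormed nonterminal can never be exposed, and so
has no effect on bisimilarity. We therefore cut every string just
after its first unnormed nonterminal, if it has one. We also put
$\alpha\beta=\alpha^\omega=\alpha$ for infinite $\alpha$. Thus
$\alpha\beta=\alpha^\omega=\alpha$ for all unnormed $\alpha$. Since
the successors of an unnormed string are unnormed, it remains true that
\begin{equation}\label{eq:trans}
\text{for $\alpha\neq\eps$, the transitions of $\alpha\beta$ are exactly
$\alpha\beta\gt{a}\alpha'\beta$ where $\alpha\gt{a}\alpha'$.}
\end{equation}

Let $\sim_0$ contain all pairs of strings, and let $\sim_{i+1}$ consist
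of the pairs covered by $\sim_i$. In every finitely branching
transition system, the relations $\sim_i$ form a decreasing chain of
equivalences whose intersection is $\sim$ (see~\cite{HM}). This
textbook fact is the only result that we use without proof.

\begin{prop}\label{prop:cong}\leavevmode
\begin{enumerate}
\item If $\alpha\sim_i\alpha'$ and $\beta\sim_i\beta'$, then
$\alpha\beta\sim_i\alpha'\beta'$. Hence $\sim$ is a congruence as well.
\item If $\theta\sim\delta\theta$ for a finite $\delta\neq\eps$, then
$\theta\sim\delta^\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use induction on $i$. For $i>0$, either $\alpha=\alpha'=\eps$
and the claim is trivial, or both are nonempty and it follows
from~\eqref{eq:trans} and the induction hypothesis.

(2) If $\theta\sim_i\delta^\omega$, then~\eqref{eq:trans} and (1) give
$\theta\sim\delta\theta\sim_{i+1}\delta\delta^\omega=\delta^\omega$.
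So $\theta\sim_i\delta^\omega$ for all $i$.
\end{proof}

We refer to an application of the next proposition as
\emph{erasing $\sigma$}.

\begin{prop}\label{prop:erase}
Let $\sigma\alpha\sim\tau\beta$, where $\sigma$ is normed, $\tau$ is
finite, and $\|\sigma\|\le\|\tau\|$. Then $\alpha\sim\gamma\beta$ for
some $\gamma$ with $\|\gamma\|\ge\|\tau\|-\|\sigma\|$ and
$|\gamma|\le|\tau|+m\|\sigma\|$.
\end{prop}

\begin{proof}
Take $\sigma\gt{w}\eps$ with $|w|=\|\sigma\|$. The path
$\sigma\alpha\gt{w}\alpha$ is matched by a path from $\tau\beta$ to a
string bisimilar to $\alpha$. As $\tau$ cannot vanish in fewer than
$|w|$ steps, this path has the form $\tau\beta\gt{w}\gamma\beta$ where
$\tau\gt{w}\gamma$. Each step lowers the norm by at most one and
raises the length by at most~$m$.
\end{proof}

\begin{defi}
A \emph{tail} is a string $\delta^\omega$ with $|\delta|\le 4m^2$. A
\emph{process} is a string $\alpha$ that has a \emph{presentation}
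$\alpha=\sigma\delta^\omega$, where $\sigma$ is normed and
$|\delta|\le 4m^2$. We let $\size(\alpha)$ be the least value of
$\|\sigma\|$ over all its presentations, and we put
\[
\rank(\alpha)=\min\{\,\size(\beta) : \beta\text{ is a process and }\beta\sim\alpha\,\}.
\]
\end{defi}

The tails are the processes of size $0$. They include $\eps$ and, by
our convention, \emph{all unnormed strings of length at most $4m^2$}.
Hence every finite string is a process, and a process that is not a
tail starts with a normed nonterminal. Since
$(A\delta)^\omega=A(\delta A)^\omega$, deleting a normed prefix from a
tail leaves a tail, and deleting it from a process leaves a process.

\begin{prop}\label{prop:size}
Let $\alpha$ be a process, $A$ a normed nonterminal, and $\sigma$ a
normed string.
\begin{enumerate}
\item Either $\size(A\alpha)=\|A\|+\size(\alpha)$, or both $A\alpha$
and $\alpha$ are tails.
\item $\size(\sigma\alpha)\le\|\sigma\|+\size(\alpha)$, with equality
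if $\alpha$ is not a tail.
\item $\rank(\sigma\alpha)\le\|\sigma\|+\rank(\alpha)$.
\item If $\alpha\gt{a}\beta$, then $\beta$ is a process and
$\size(\beta)\le\size(\alpha)+m^2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $A\alpha$ is a tail, so is $\alpha$. Otherwise the
presentations of $A\alpha$ are those of $\alpha$, prefixed with $A$.
Iterating (1) gives (2). Applying (2) to a process of least size
bisimilar to $\alpha$ gives (3).

(4) Let $\alpha=B\alpha'$ and $\beta=\eta\alpha'$ for a rule
$B\gt{a}\eta$. If $\eta$ is unnormed, then $\beta=\eta$ is a tail.
Otherwise $B$ is normed and $\|\eta\|\le m^2$, so (2) and (1) give
$\size(\beta)\le m^2+\size(\alpha')\le m^2+\size(\alpha)$.
\end{proof}

\subsection{Algorithm deciding \textsc{BPA-Bisim}}\label{sub:alg}

A process is \emph{small} if its size is at most $3m^3$; in
particular, all nonterminals are small. Let $\calS$ be the set of
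processes of size at most $4m^3$. By Prop.~\ref{prop:size}(4), $\calS$
contains all successors of small processes.

For a set $\calB$ of pairs of small processes, let $\equiv_\calB$ be
the least equivalence on $\calS$ that contains $\calB$ and is closed
under concatenation within $\calS$:
\begin{center}
if $\sigma\equiv_\calB\tau$ for normed $\sigma,\tau$, if
$\alpha\equiv_\calB\beta$, and if $\sigma\alpha,\tau\beta\in\calS$,
then $\sigma\alpha\equiv_\calB\tau\beta$.
\end{center}

\medskip\noindent\textsc{Algorithm}
\begin{enumerate}
\item Let $\calB$ be the set of all pairs of small processes.
\item Compute $\equiv_\calB$, and delete from $\calB$ the pairs that it
does not cover. Repeat this step until no pair is deleted.
\item Accept iff $(X,Y)\in\calB$.
\end{enumerate}

\begin{lem}[Complexity]\label{lem:time}
The algorithm runs in double exponential time.
\end{lem}

\begin{proof}
The elements of $\calS$ are listed by enumerating the pairs
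$(\sigma,\delta)$ with $\|\sigma\|\le4m^3$ and $|\delta|\le4m^2$.
There are at most $s=(|\calN|+1)^{6m^3}$ such pairs. Equality of
strings given in this way is easy to test: two infinite strings
$\sigma_1\delta_1^\omega$ and $\sigma_2\delta_2^\omega$ are equal iff
they agree on the first
$\max\{|\sigma_1|,|\sigma_2|\}+|\delta_1||\delta_2|$ positions.
Step~(2) is performed at most $s^2+1$ times, and each time
$\equiv_\calB$ is obtained by adding at most $s^2$ pairs, each found
by a search through at most $s^4$ tuples. The total time is thus
polynomial in $s$ and the size of $\calG$. As $m$ is at most
exponential, $s$ is at most double exponential.
\end{proof}

\begin{lem}[Soundness]\label{lem:sound}
All pairs in the final set $\calB$ are bisimilar.
\end{lem}

\begin{proof}
Trivially $\calB\subseteq{\sim_0}$. If $\calB\subseteq{\sim_i}$, then
${\equiv_\calB}\subseteq{\sim_i}$ by Prop.~\ref{prop:cong}(1). Since
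$\equiv_\calB$ covers all pairs of $\calB$, we get
$\calB\subseteq{\sim_{i+1}}$.
\end{proof}

\subsection{Completeness of the algorithm}\label{sub:compl}

Everything rests on the following lemma, whose proof is given in
Subsection~\ref{sub:add}.

\begin{lem}[Additivity]\label{lem:add}
If $\alpha$ is a process with $\rank(\alpha)>2m^3$ and $\sigma$ is
normed, then $\rank(\sigma\alpha)=\|\sigma\|+\rank(\alpha)$.
\end{lem}

\begin{lem}[Cancellation]\label{lem:cancel}
Let $\beta$ be a process with $\rank(\beta)>2m^3$. If $\sigma,\tau$
are normed and $\sigma\beta\sim\tau\beta$, then $\sigma\sim\tau$.
\end{lem}

\begin{proof}
Let $\calC$ be the set of all pairs $(\sigma,\tau)$ of normed strings
with $\sigma\beta\sim\tau\beta$. We show that the symmetric relation
$\calC\cup{\sim}$ is a bisimulation. Let $(\sigma,\tau)\in\calC$ and
$\sigma\gt{a}\sigma'$. By Lemma~\ref{lem:add} we have
$\|\sigma\|=\|\tau\|$, so $\tau$ is nonempty too.
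By~\eqref{eq:trans} there is a transition $\tau\gt{a}\tau'$ with
$\sigma'\beta\sim\tau'\beta$.

If $\sigma'$ is normed, then $\rank(\sigma'\beta)>0$ by
Lemma~\ref{lem:add}. If it is unnormed, then it is just the right-hand
side of the rule used, hence a tail, and $\rank(\sigma'\beta)=0$. The
same holds for $\tau'$. So either both are normed and
$(\sigma',\tau')\in\calC$, or both are unnormed and
$\sigma'=\sigma'\beta\sim\tau'\beta=\tau'$.
\end{proof}

Let $\calB_\sim$ be the set of all bisimilar pairs of small processes,
and write $\equiv$ for $\equiv_{\calB_\sim}$.

\begin{lem}[Basis]\label{lem:basis}
If $\alpha_1,\alpha_2\in\calS$ and $\alpha_1\sim\alpha_2$, then
$\alpha_1\equiv\alpha_2$.
\end{lem}

\begin{proof}
We use induction on $k=\max\{\size(\alpha_1),\size(\alpha_2)\}$. If
$k\le3m^3$, then the pair is in $\calB_\sim$. Let $k>3m^3$, and let
$\rho$ be the common rank of $\alpha_1$ and $\alpha_2$.

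\smallskip\noindent\emph{Case 1: $\rho\le3m^3$.}
It suffices to find, for $j=1,2$, a small process $\alpha_j'$ with
$\alpha_j'\sim\alpha_j$ and $\alpha_j'\equiv\alpha_j$, since then
$(\alpha_1',\alpha_2')\in\calB_\sim$. If $\alpha_j$ is small, we take
$\alpha_j$ itself. Otherwise $\alpha_j=A\alpha$, where $A$ is normed
and $\size(\alpha)<k$ by Prop.~\ref{prop:size}(1). Choose
$\alpha'\sim\alpha$ of size $\rank(\alpha)$; by induction,
$\alpha'\equiv\alpha$. We have
$\size(A\alpha')\le\|A\|+\rank(\alpha)$. This bound is at most
$m+2m^3$ if $\rank(\alpha)\le2m^3$, and otherwise it equals $\rho$ by
Lemma~\ref{lem:add}. So $A\alpha'$ is small, and it can serve as
$\alpha_j'$.

\smallskip\noindent\emph{Case 2: $\rho>3m^3$.}
Neither process is a tail, so $\alpha_1=A\alpha$ and $\alpha_2=B\beta$
for normed $A,B$; by symmetry we assume $\|A\|\le\|B\|$. By
Prop.~\ref{prop:size}(3), both $\alpha$ and $\beta$ have rank greater
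than $2m^3$. Erasing $A$ gives $\alpha\sim\gamma\beta$ with
$|\gamma|\le1+m^2$. Here $\gamma$ is normed, as otherwise $\alpha$
would be bisimilar to the tail $\gamma$. Now
$A\gamma\beta\sim A\alpha\sim B\beta$, and Lemma~\ref{lem:cancel}
yields $A\gamma\sim B$. In particular $\|A\gamma\|=\|B\|\le m$, so
$(A\gamma,B)\in\calB_\sim$. By Prop.~\ref{prop:size}(1,2) we have
\[
\size(\alpha)<k
\qquad\text{and}\qquad
\size(\gamma\beta)<\size(A\gamma\beta)=\size(B\beta)\le k.
\]
Hence $\alpha\equiv\gamma\beta$ by induction, and
$A\alpha\equiv A\gamma\beta\equiv B\beta$.
\end{proof}

\begin{lem}[Completeness]\label{lem:compl}
The algorithm never deletes a pair of $\calB_\sim$.
\end{lem}

\begin{proof}
The transitions of a pair in $\calB_\sim$ can be matched so that the
resulting pairs are bisimilar, and their components lie in $\calS$. By
Lemma~\ref{lem:basis}, $\equiv$ thus covers all pairs of $\calB_\sim$.
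As long as $\calB_\sim\subseteq\calB$, which holds initially, we have
${\equiv}\subseteq{\equiv_\calB}$, and so $\equiv_\calB$ covers them
too.
\end{proof}

By Lemmas~\ref{lem:sound} and~\ref{lem:compl} the final set $\calB$
equals $\calB_\sim$, so the algorithm accepts iff $X\sim Y$. With
Lemma~\ref{lem:time} this gives Theorem~\ref{thm:main}, once
Lemma~\ref{lem:add} is established.

\subsection{Proof of Lemma~\ref{lem:add}}\label{sub:add}

Let $\rank(\alpha)>2m^3$. By induction on $|\sigma|$ and
Prop.~\ref{prop:size}(3), it suffices to show
$\rank(A\alpha)\ge\|A\|+\rank(\alpha)$ for a normed nonterminal $A$.

Take a process $\beta\sim A\alpha$ of size $\rank(A\alpha)$. Since
$\|\beta\|=\|A\alpha\|\ge\|A\|$, we can write $\beta=\tau\theta$,
where $\tau$ is the shortest prefix with $\|\tau\|\ge\|A\|$; thus
$|\tau|\le m$. Erasing $A$ in $A\alpha\sim\tau\theta$ gives
\[
\alpha\sim\gamma\theta,\qquad\text{where }
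|\gamma|\le2m^2\text{ and }\|\gamma\|\ge\|\tau\|-\|A\|.
\]
The string $\gamma$ is normed, as otherwise $\alpha$ would be
bisimilar to the tail $\gamma$. Hence $\|\gamma\|\le2m^3$. It follows
that $\tau$ is normed too, and $\|\tau\|\le2m-1$ by its minimality.
Prop.~\ref{prop:size}(3) gives
\begin{equation}\label{eq:theta}
\rank(\alpha)\le\|\gamma\|+\rank(\theta).
\end{equation}
As $\rank(\alpha)>2m^3\ge\|\gamma\|$, we see that \emph{$\theta$ is
not bisimilar to any tail}.

We have $\tau\theta\sim A\alpha\sim A\gamma\theta$. Suppose that
$\|\tau\|<\|A\gamma\|$. Then erasing $\tau$ gives
$\theta\sim\delta\theta$, where $\delta\neq\eps$ and
$|\delta|\le1+2m^2+m(2m-1)\le4m^2$. By Prop.~\ref{prop:cong}(2),
$\theta$ is bisimilar to the tail $\delta^\omega$, a contradiction.
Therefore $\|\tau\|\ge\|A\gamma\|$. Using Prop.~\ref{prop:size}(2),
where $\theta$ is not a tail, and then~\eqref{eq:theta}, we conclude
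that
\[
\rank(A\alpha)=\size(\tau\theta)=\|\tau\|+\size(\theta)
\ge\|A\|+\|\gamma\|+\rank(\theta)\ge\|A\|+\rank(\alpha).
\]
This completes the proof of Lemma~\ref{lem:add}, and of
Theorem~\ref{thm:main}.\qed

\section{Additional remarks}\label{sec:remarks}

The induction in Lemma~\ref{lem:basis} does not use the upper bound
$4m^3$. So $\calB_\sim$ generates bisimilarity on all processes, and
it is a basis of the kind considered in~\cite{BCS,Jan}. The rank
occurs only in the analysis; the algorithm does not compute it.

Nonterminals without rules can be admitted by the reduction noted
in~\cite{Jan} and verified in detail in~\cite{PSV}. One adds a fresh
nonterminal $D$, gives $D$ and every nonterminal without rules a loop
with a fresh action, and compares $XD$ with $YD$. These two processes
are small, so the algorithm decides this question as well.

We have not reproved the auxiliary bound of~\cite[Section~4]{Jan} on
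equivalence levels in normed systems, which our argument does not
need. Nor does the argument narrow the gap between \textsc{ExpTime}
and \textsc{2-ExpTime}: the second exponential comes from listing all
processes of size $O(m^3)$. For deterministic systems, Po\c{c}as,
Silva, Vasconcelos~\cite{PSV} achieve single exponential time. Whether
this is possible in general remains open.

\end{document}
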